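\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheoremstyle{numberfirst}
     {11pt}{11pt}{}{}{\bfseries}{}{.5em}
     {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{numberfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\R}[1]{\varrho(#1)}
\newcommand{\cl}[2][\beta X]{\mathrm{cl}_{#1}(#2)}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cs}{{}^{\omega}2}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\baire}[1]{{}^{\omega}{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\inv}{^{\leftarrow}}

\title{Remote Points via Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\R{X}$ be the space of remote points of $X$. Hern\'andez-Guti\'errez, Hru\v s\'ak and Tamariz-Mascar\'ua proved that a nowhere locally compact, completely metrizable space $X$ has $\R{X}$ homeomorphic to $\R{\baire{\kappa}}$ exactly when $X$ has uniform cellularity $\kappa$. We give a short, self-contained proof. One tree of open sets replaces Morita's theorem, dimension theory, \v Cech-completeness, absolutes and the topological characterization of $\baire{\kappa}$. Their theorems on cellular type and on the rationals follow. The same tools show that $\R{X}$ determines the absolute of a nowhere locally compact metrizable space $X$.
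\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Tychonoff space, with \v Cech-Stone compactification $\beta X$ and remainder $X^\ast=\beta X-X$. The \emph{remote points} of $X$ are the points of $X^\ast$ that lie in the closure of no nowhere dense subset of $X$. They form a subspace $\R{X}$ of $\beta X$.

The problem of deciding when $\R{X}$ and $\R{Y}$ are homeomorphic goes back to Woods \cite{woods} and Gates \cite{gates}; see \cite{bs} for recent work on the space $\R{X}$. For nowhere locally compact metrizable spaces, the principal results are the next two, due to Hern\'andez-Guti\'errez, Hru\v s\'ak and Tamariz-Mascar\'ua. Here $\baire{\kappa}$ is the countable power of the discrete space $\kappa$, and a space has \emph{uniform cellularity} $\kappa$ if each of its non-empty open subsets $U$ has cellularity $c(U)=\kappa$.

\begin{thm}\cite[Theorem 5.4]{hht}\label{hhtbaire}
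Suppose that $\kappa>\omega$ and that $X$ is completely metrizable and nowhere locally compact. The spaces $\R{X}$ and $\R{\baire{\kappa}}$ are homeomorphic precisely when $X$ has uniform cellularity $\kappa$.
\end{thm}

\begin{thm}\cite[Corollary 6.4]{hht}\label{hhtQ}
Every nowhere locally compact, $\sigma$-compact metrizable space has the same space of remote points as $\Q$, up to homeomorphism.
\end{thm}

The only proof of Theorem \ref{hhtbaire} that we know is the original one, which passes through an auxiliary space. Morita's theorem \cite{morita} represents $X$ as a perfect image of a subspace of some $\baire{\lambda}$, and Zorn's lemma makes the map irreducible. The new domain is strongly $0$-dimensional by a subspace theorem of dimension theory. It is completely metrizable by the theory of \v Cech-complete spaces, and it inherits nowhere local compactness and uniform cellularity from $X$. The characterization theorems of Alexandroff and Urysohn \cite{au} and of Stone \cite{stone} then identify it with $\baire{\kappa}$. Finally, two results on remote points are quoted: Gates's theorem on irreducible maps \cite{gates}, and the existence theorem of Chae and Smith \cite{cs} and van Douwen \cite{vd}.

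Our aim is to show that the auxiliary space, and all the theory used to build and recognize it, can be left out. Apart from a nowhere dense set, each non-empty open subset of $X$ can be cut into a locally finite family of exactly $\kappa$ small open pieces (Lemma \ref{split}). Repeating the cut defines an irreducible map from $\baire{\kappa}$ itself onto $X$. The pieces may share boundary points, so dimension plays no role. We also prove the two results on remote points in the form needed. Beyond elementary topology, the proof of Theorem \ref{hhtbaire} then rests on two textbook facts: metrizable spaces are paracompact, and disjoint closed subsets of a normal space $X$ have disjoint closures in $\beta X$.

The techniques are classical. Coding points by sequences of locally finite covers is the method of Morita \cite{morita} and, for covers by regular closed sets with disjoint interiors, of Ponomarev \cite{pon}. Splitting each piece into exactly $\kappa$ parts is the idea behind the characterizations in \cite{au} and \cite{stone}. The existence of our map is implicit in \cite{hht}. The simplification consists in performing the two constructions as one, inside $X$.

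Section \ref{tools} contains the known tools, with proofs. Theorem \ref{hhtbaire} is proved in Section \ref{complete} (Theorem \ref{main}), together with its consequence for cellular types, and Theorem \ref{hhtQ} is deduced in Section \ref{sigma}. Section \ref{absolute} is not needed for these proofs. There we use the same tools to obtain a result that appears to be new: two nowhere locally compact metrizable spaces with homeomorphic spaces of remote points are coabsolute. This answers Questions 5.6 and 6.10 of \cite{hht} for nowhere locally compact spaces, and Question 6.11 in full.

\section{Classical Tools}\label{tools}

Spaces are non-empty and Tychonoff, and maps are continuous. A space is \emph{crowded} if none of its points is isolated; nowhere locally compact spaces are crowded. For $A\subset X$ we write $\ov{A}$ for the closure in $X$ and $\cl{A}$ for the closure in $\beta X$. If $X$ is crowded, its singletons are nowhere dense, so
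$$
\R{X}=\beta X-\bigcup\{\cl{M}: M\textrm{ is closed and nowhere dense in }X\}.
$$
If $G$ is a neighborhood of $p\in\beta X$, then $p$ is in the closure of the \emph{trace} $G\cap X$. If $X$ is normal and $A,B\subset X$ are closed, then
\begin{equation}\label{normal}
\cl{A}\cap\cl{B}=\cl{A\cap B}.
\end{equation}
For disjoint sets this is \cite[3.6.4]{eng}. In general, given $p\notin\cl{A\cap B}$, apply the disjoint case to $A\cap G$ and $B\cap G$, where $G$ is a closed neighborhood of $p$ missing $A\cap B$.

A map $f:Z\to X$ is \emph{irreducible} if it is a closed surjection that sends no proper closed subset of $Z$ onto $X$. It is \emph{perfect} if it is closed and has compact fibers. The first tool is a case of Gates's theorem.

\begin{propo}\cite[Theorem 2.4]{gates}\label{transfer}
If $f:Z\to X$ is an irreducible map between crowded normal spaces, then its extension $\beta f:\beta Z\to\beta X$ restricts to a homeomorphism of $\R{Z}$ onto $\R{X}$.
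\end{propo}
\begin{proof}
Irreducibility has two consequences.
\begin{itemize}
\item[$(a)$] If $M\subset X$ is closed and nowhere dense, so is $f\inv[M]$.
\item[$(b)$] If $A,B\subset Z$ are closed and $A\cap B$ is nowhere dense, so is $f[A]\cap f[B]$.
\end{itemize}
For $(a)$, the closure of $f\inv[X-M]$ has a closed dense image, so it equals $Z$. For $(b)$, let $O$ be an open set contained in the closed set $f[A]\cap f[B]$. The closed set $A\cup f\inv[X-O]$ is sent onto $X$, so $f\inv[O]\subset A$. Likewise $f\inv[O]\subset B$, and hence $O=\emptyset$.

Let $q\in\R{Z}$ and let $M\subset X$ be closed and nowhere dense. By $(a)$, some closed neighborhood of $q$ misses $f\inv[M]$; let $A$ be its trace. Then $\beta f(q)\in\cl{f[A]}$ and $f[A]\cap M=\emptyset$, so $\beta f(q)\notin\cl{M}$ by \eqref{normal}. Thus $\beta f(q)\in\R{X}$.

Now let $\beta f(q)=\beta f(q')=p\in\R{X}$. We claim that $q$ is remote and $q=q'$. If $q$ is not remote, let $A=B$ be a closed nowhere dense subset of $Z$ with $q$ in its closure. If $q\neq q'$, let $A$ and $B$ be the traces of disjoint closed neighborhoods of $q$ and $q'$. In either case \eqref{normal} gives $p\in\cl{f[A]\cap f[B]}$, which contradicts $(b)$.

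Since $\beta f$ is onto, it maps $\R{Z}=\beta f\inv[\R{X}]$ bijectively onto $\R{X}$. This bijection is closed, being the restriction of a closed map to a full preimage.
\end{proof}

Let $U\subset X$ be open and non-empty. A \emph{tiling} of $U$ is a family of pairwise disjoint non-empty open subsets of $U$, called \emph{tiles}, that is locally finite in $X$ and whose union is dense in $U$. By local finiteness, the closures of the tiles cover $\ov{U}$. If each tile is replaced by a tiling of that tile, the result is again a tiling of $U$. In a metric space, the \emph{mesh} of a tiling is the supremum of the diameters of its tiles.

\begin{lemma}\label{tilings}
Let $U$ be a non-empty open subset of a metric space $X$.
\begin{itemize}
\item[$(a)$] For each open cover $\W$ of $X$, there is a tiling of $U$ each of whose tiles lies in a member of $\W$. In particular, $U$ has tilings of arbitrarily small mesh.
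\item[$(b)$] If $\ov{U}$ is not compact, then $U$ has an infinite tiling.
\item[$(c)$] If $\T_0,\T_1,\dots$ are tilings of $U$ with mesh tending to $0$, then each non-empty open subset of $U$ contains the closure of a member of $\bigcup_k\T_k$.
\end{itemize}
\end{lemma}
\begin{proof}
For $(a)$, by paracompactness \cite[4.4.1]{eng} we may assume that $\W=\{W_\alpha:\alpha<\lambda\}$ is locally finite. The open sets
$$
T_\alpha=(U\cap W_\alpha)-\ov{\textstyle\bigcup_{\gamma<\alpha}W_\gamma}
$$
form a disjoint, locally finite family. If $O\subset U$ is open and non-empty and $\alpha$ is least with $O\cap W_\alpha\neq\emptyset$, then $O\cap W_\alpha\subset T_\alpha$. So the non-empty $T_\alpha$ tile $U$.

For $(b)$, by regularity there is an open cover $\W$ of $X$ such that $\ov{U}$ is not covered by the closures of finitely many members of $\W$. Apply $(a)$.

For $(c)$, let the given open set contain the closed ball of radius $2\delta$ about $x$. In a tiling of mesh at most $\delta$, some tile meets the open ball of radius $\delta$ about $x$, and this tile is as required.
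\end{proof}

The last tool is the existence of remote points. The proof below is a version of the argument with $n$-linked families due to van Douwen and to Chae and Smith.

\begin{propo}\cite{cs,vd}\label{exist}
Let $(V_n)_{n<\omega}$ be a locally finite sequence of non-empty open subsets of a crowded metric space $X$. Then some remote point of $X$ lies in $\cl{\bigcup_{n\geq m}V_n}$ for all $m<\omega$.
\end{propo}
\begin{proof}
Let $\T_k$ be a tiling of $X$ of mesh at most $2^{-k}$, and let $\B_k$ be the locally finite family $\T_0\cup\dots\cup\T_k$. For each non-empty open set $V$ and each dense open set $D$, use Lemma \ref{tilings}$(c)$ to choose $k(V,D)<\omega$ and $B(V,D)\in\B_{k(V,D)}$ with $\ov{B(V,D)}\subset V\cap D$. Define $F_0(V,D)=\emptyset$ and
$$
F_{n+1}(V,D)=\ov{B(V,D)}\cup\bigcup\{F_n(W,D):W\in\B_{k(V,D)},\ W\subset V\}.
$$
By induction and local finiteness, $F_n(V,D)$ is closed in $X$ and contained in $V\cap D$.

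\vskip6pt
\noindent{\it Claim:} $V\cap F_n(V,D_1)\cap\dots\cap F_n(V,D_n)\neq\emptyset$ for every non-empty open $V$ and all dense open $D_1,\dots,D_n$.
\vskip6pt

This is trivial for $n=0$. Given $D_1,\dots,D_{n+1}$, order them so that $k(V,D_{n+1})$ is the least of the numbers $k(V,D_i)$, and put $W=B(V,D_{n+1})$. Then $W\subset F_{n+1}(V,D_{n+1})$. For $i\leq n$ we have $W\in\B_{k(V,D_i)}$, so $F_n(W,D_i)\subset F_{n+1}(V,D_i)$. The induction hypothesis for $W$ now gives the Claim.

The sets $H(m,D)=\bigcup_{n\geq m}F_n(V_n,D)$ are closed in $X$, and by the Claim they have the finite intersection property. Let $p\in\beta X$ be in all their closures. If $M$ is closed and nowhere dense, then $H(0,X-M)$ misses $M$, so $p\notin\cl{M}$ by \eqref{normal}. Thus $p$ is remote. Since $H(m,X)\subset\bigcup_{n\geq m}V_n$, we are done.
\end{proof}

\begin{coro}\label{dense}
If $X$ is metrizable and nowhere locally compact, then $\R{X}$ is dense in $\beta X$.
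\end{coro}
\begin{proof}
Each non-empty open subset of $\beta X$ contains $\cl{U}$ for some non-empty open $U\subset X$. Apply Proposition \ref{exist} to a sequence of distinct tiles from an infinite tiling of $U$.
\end{proof}

\section{Complete Metric Spaces}\label{complete}

Throughout, $\kappa$ is an infinite cardinal. We begin by controlling the number of tiles.

\begin{lemma}\label{split}
Let $X$ be a nowhere locally compact metric space of uniform cellularity $\kappa$, and let $\varepsilon>0$. Each non-empty open $U\subset X$ has a tiling of mesh at most $\varepsilon$ with exactly $\kappa$ tiles.
\end{lemma}
\begin{proof}
Write $\kappa=\sum_{n<\omega}\kappa_n$, where each $\kappa_n$ either equals $1$ or has uncountable cofinality. (Take $\kappa_n=1$ if $\kappa=\omega$, take $\kappa_n=\kappa$ if $\mathrm{cf}(\kappa)>\omega$, and otherwise take infinite successor cardinals converging to $\kappa$.)

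For each $n$, every non-empty open set $V$ has a tiling of mesh at most $\varepsilon$ with at least $\kappa_n$ tiles. Indeed, let $\T_k$ be a tiling of $V$ of mesh at most $2^{-k}\varepsilon$. Lemma \ref{tilings}$(c)$ gives $|\bigcup_k\T_k|\geq c(V)=\kappa\geq\kappa_n$, so $|\T_k|\geq\kappa_n$ for some $k$ by the choice of $\kappa_n$.

Now take an infinite tiling of $U$ and distinct tiles $V_0,V_1,\dots$ in it. Replace every tile by a tiling of mesh at most $\varepsilon$, using at least $\kappa_n$ pieces for $V_n$. The resulting tiling of $U$ has at least $\sum_n\kappa_n=\kappa$ tiles, and at most $c(U)=\kappa$.
\end{proof}

For a finite sequence $s\in{}^{<\omega}\kappa$, let $[s]$ be the basic open set of all $z\in\baire{\kappa}$ that extend $s$. There are $\kappa$ such sets, and each is partitioned by the $\kappa$ clopen sets $[s^\frown\alpha]$. So $\baire{\kappa}$ is nowhere locally compact and has uniform cellularity $\kappa$.

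\begin{propo}\label{map}
If $X$ is completely metrizable, nowhere locally compact and of uniform cellularity $\kappa$, then there is a perfect irreducible map $f:\baire{\kappa}\to X$.
\end{propo}
\begin{proof}
Fix a complete metric and put $U_\emptyset=X$. Given $U_s$, use Lemma \ref{split} to obtain a tiling $\{U_{s^\frown\alpha}:\alpha<\kappa\}$ of $U_s$ of mesh at most $2^{-|s|}$, listed without repetitions. Define $f$ by
$$
\{f(z)\}=\bigcap_{n<\omega}\ov{U_{z\restriction n}}.
$$
Since $f$ sends $[s]$ into $\ov{U_s}$, it is continuous.

The fiber over $x\in X$ is the set of infinite branches of the tree $\{s:x\in\ov{U_s}\}$. Each node of this tree has at least one and only finitely many immediate successors. So the fiber is non-empty and compact.

To see that $f$ is closed, let $A\subset\baire{\kappa}$ be closed and let $x\in\ov{f[A]}$. Write $A_s=A\cap[s]$. The sets $f[A_{s^\frown\alpha}]\subset\ov{U_{s^\frown\alpha}}$, for $\alpha<\kappa$, form a locally finite family with union $f[A_s]$. We can therefore choose $z\in\baire{\kappa}$ recursively so that $x\in\ov{f[A_{z\restriction n}]}$ for all $n$. Then $f(z)=x$. Also each $[z\restriction n]$ meets $A$, so $z\in A$.

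Finally, a proper closed subset $A$ of $\baire{\kappa}$ misses some $[s]$. The open set $U_s$ misses $\ov{U_t}$ for all $t\neq s$ of the same length as $s$. Hence $f[A]$ misses $U_s$, and $f$ is irreducible.
\end{proof}

We can now prove Theorem \ref{hhtbaire}, with the case $\kappa=\omega$ included.

\begin{thm}\label{main}
Let $\kappa\geq\omega$ and let $X$ be completely metrizable and nowhere locally compact. The spaces $\R{X}$ and $\R{\baire{\kappa}}$ are homeomorphic precisely when $X$ has uniform cellularity $\kappa$.
\end{thm}
\begin{proof}
Sufficiency follows from Propositions \ref{map} and \ref{transfer}. For necessity, note that if $D$ is dense in a space $Y$, then $c(O)=c(O\cap D)$ for each non-empty open $O\subset Y$. So $D$ has uniform cellularity $\kappa$ if and only if $Y$ does. By Corollary \ref{dense}, all four inclusions in
$$
\baire{\kappa}\ \subset\ \beta(\baire{\kappa})\ \supset\ \R{\baire{\kappa}}\ \cong\ \R{X}\ \subset\ \beta X\ \supset\ X
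$$
are dense. Hence uniform cellularity $\kappa$ passes from $\baire{\kappa}$ to $X$.
\end{proof}

The result on cellular types is obtained, as in \cite{hht}, by applying this to the closure of each member of a cellular family.

\begin{coro}\cite[Theorem 5.12]{hht}\label{type}
Let $X$ be completely metrizable and nowhere locally compact. Let $\{W_i:i\in I\}$ be a disjoint family of non-empty open sets with dense union, where $W_i$ has uniform cellularity $\kappa_i$. Then $\R{X}$ has a disjoint family $\{W_i':i\in I\}$ of clopen sets with dense union such that $W_i'$ is homeomorphic to $\R{\baire{\kappa_i}}$.
\end{coro}
\begin{proof}
For open $W\subset X$ let $W'=\R{X}\cap\cl{W}$. If $V$ and $W$ are disjoint open sets, then $\ov{V}\cap\ov{W}$ is nowhere dense, so $V'\cap W'=\emptyset$ by \eqref{normal}. Taking $V=X-\ov{W}$ shows that $W'$ is clopen in $\R{X}$.

By Tietze's theorem, $\cl{W_i}=\beta\ov{W_i}$. The closed nowhere dense subsets of $\ov{W_i}$ are the intersections of $\ov{W_i}$ with those of $X$, so \eqref{normal} gives $W_i'=\R{\ov{W_i}}$. The space $\ov{W_i}$ is completely metrizable, nowhere locally compact and of uniform cellularity $\kappa_i$, so Theorem \ref{main} applies to it. Finally, $W_i'$ is dense in $\cl{W_i}$ by Corollary \ref{dense}, so $\bigcup_iW_i'$ is dense.
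\end{proof}

In particular, $\R{X}$ has a dense open subspace $\bigoplus_i\R{\baire{\kappa_i}}$ that depends only on the family of cardinals $(\kappa_i)_{i\in I}$. This is \cite[Corollary 5.13]{hht}.

\section{$\sigma$-Compact Spaces}\label{sigma}

Following \cite{hht}, we reduce the $\sigma$-compact case to the complete one by passing to a remainder. Since Proposition \ref{map} has no hypothesis on dimension, any metrizable compactification will do. The next lemma is standard; its first assertion goes back to Henriksen and Isbell \cite{hi}.

\begin{lemma}\label{remainder}
Let $P$ and $X$ be disjoint dense subspaces of a compact space $K$. Let $f:Z\to P$ be perfect and irreducible, and let $g:\beta Z\to K$ extend $f$. Then $g\inv[P]=Z$, and $g$ restricts to a perfect irreducible map of $g\inv[X]$ onto $X$.
\end{lemma}
\begin{proof}
Let $q\in Z^\ast$ and $x\in P$. Some closed neighborhood of $q$ misses the compact set $f\inv(x)$; let $A$ be its trace. The set $f[A]$ is closed in $P$ and omits $x$, so $\cl[K]{f[A]}$ contains $g(q)$ but not $x$. This proves that $g\inv[P]=Z$.

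The map $g$ is a perfect surjection, and hence so is its restriction $g\inv[X]\to X$. Suppose that $A$ is closed in $g\inv[X]$ and $g[A]=X$. Then $C=\cl[\beta Z]{A}$ is sent onto $K$, so $f[C\cap Z]=P$. As $f$ is irreducible, $Z\subset C$. Thus $C=\beta Z$ and $A=g\inv[X]$.
\end{proof}

\begin{thm}\label{rationals}
If $X$ is metrizable, $\sigma$-compact and nowhere locally compact, then $\R{X}$ is homeomorphic to $\R{(\baire{\omega})^\ast}$, and therefore to $\R{\Q}$.
\end{thm}
\begin{proof}
Being separable, $X$ has a metrizable compactification $K$. The remainder $P=K-X$ is a $G_\delta$ in $K$, so it is separable and completely metrizable. It is dense because $X$ is nowhere locally compact, and it is nowhere locally compact because its complement is also dense. In particular $P$ has uniform cellularity $\omega$.

Proposition \ref{map} gives a perfect irreducible map $\baire{\omega}\to P$, and Lemma \ref{remainder} turns it into a perfect irreducible map $(\baire{\omega})^\ast\to X$. The space $(\baire{\omega})^\ast$ is $\sigma$-compact, being a perfect preimage of $X$, so it is normal. It is crowded, being dense in $\beta(\baire{\omega})$. Now apply Proposition \ref{transfer}. The last assertion follows because $\Q$ satisfies the hypotheses.
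\end{proof}

\section{Recovering the Absolute}\label{absolute}

The homeomorphisms above all come from perfect irreducible maps. We now show that such maps exist whenever the spaces of remote points are homeomorphic. For a space $R$, let $\Phi(R)$ be the union of all $G_\delta$ subsets of $\beta R$ that miss $R$. (This is $\beta R-\upsilon R$, where $\upsilon R$ is the Hewitt realcompactification.) Up to homeomorphism, $\Phi(R)$ depends only on the topology of $R$.

\begin{thm}\label{recover}
Every nowhere locally compact metrizable space $X$ is a perfect irreducible image of $\Phi(\R{X})$.
\end{thm}
\begin{proof}
Put $R=\R{X}$ and let $g:\beta R\to\beta X$ extend the inclusion. By Corollary \ref{dense}, Lemma \ref{remainder} applies with $K=\beta X$, $Z=P=R$ and $f$ the identity. So it suffices to prove that $g\inv[X]=\Phi(R)$.

Each $x\in X$ has a countable neighborhood base in $X$, and hence in $\beta X$. So $g\inv(x)$ is a $G_\delta$ that misses $R$. This shows that $g\inv[X]\subset\Phi(R)$.

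Now suppose that $q\in\beta R$ and $g(q)\notin X$, and let $G$ be a $G_\delta$ subset of $\beta R$ containing $q$. We must show that $G$ meets $R$. Choose decreasing open neighborhoods $O_n$ of $q$ with $\bigcap_n\cl[\beta R]{O_n}\subset G$. Choose decreasing open sets $W_n\subset\beta X$ with $W_n\cap R=O_n\cap R$, and let $U_n=W_n\cap X$. Since $X$ and $R$ are both dense in $\beta X$,
\begin{equation}\label{same}
\cl{U_n}=\cl{O_n\cap R}.
\end{equation}
This set contains $g(q)$, because $q\in\cl[\beta R]{O_n\cap R}$.

By Lemma \ref{tilings}$(a)$, there is a tiling of $X$ such that $g(q)\notin\cl{T}$ for each tile $T$. The tiles that meet $U_n$ cover a dense subset of $U_n$, so there are infinitely many of them. Choose distinct tiles $T_n$ with $V_n=T_n\cap U_n\neq\emptyset$. Proposition \ref{exist} gives a point $p\in R$ that lies in $\cl{U_m}$ for all $m$. By \eqref{same}, $p\in\cl[R]{O_m\cap R}\subset\cl[\beta R]{O_m}$ for all $m$. Hence $p\in G\cap R$.
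\end{proof}

Two spaces are \emph{coabsolute} if both are perfect irreducible images of one space; equivalently, their absolutes are homeomorphic.

\begin{coro}\label{coabsolute}
Let $X$ and $Y$ be metrizable and nowhere locally compact. Then $\R{X}$ and $\R{Y}$ are homeomorphic if and only if $X$ and $Y$ are coabsolute. In that case, if $X$ is completely metrizable or $\sigma$-compact, then $Y$ has the same property.
\end{coro}
\begin{proof}
Necessity follows from Theorem \ref{recover}. Conversely, let $Z$ be a perfect irreducible preimage of both $X$ and $Y$. Perfect preimages of paracompact spaces are paracompact \cite[5.1.35]{eng}, so $Z$ is normal. It is crowded because the fibers of $Z\to X$ are nowhere dense, by the argument for $(a)$ in the proof of Proposition \ref{transfer}. So that proposition applies to both maps.

Perfect surjections between Tychonoff spaces preserve $\sigma$-compactness and \v Cech-completeness in both directions \cite[3.7.2 and 3.9.10]{eng}. For metrizable spaces, \v Cech-completeness is complete metrizability \cite[4.3.26]{eng}. This gives the last assertion.
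\end{proof}

Thus, for a nowhere locally compact metrizable space $X$, the space $\R{X}$ is homeomorphic to $\R{\baire{\kappa}}$ exactly when $X$ is completely metrizable and of uniform cellularity $\kappa$. It is homeomorphic to $\R{\Q}$ exactly when $X$ is $\sigma$-compact. We close with the answer to the last question of \cite{hht}.

\begin{coro}
There are $2^{\cont}$ Bernstein subsets of $\cs$ whose spaces of remote points are pairwise non-homeomorphic.
\end{coro}
\begin{proof}
Split $\cs$ into three Bernstein sets. The union of the first with any subset of the second is again a Bernstein set, so there are $2^\cont$ Bernstein sets. Each of them is dense with dense complement, hence nowhere locally compact.

Let $X$ be one of them. The space $\Phi(\R{X})$ is an irreducible preimage of a separable space, so it is separable and has at most $\cont$ maps into $\cs$. By Theorem \ref{recover}, each Bernstein set $Y$ with $\R{Y}$ homeomorphic to $\R{X}$ is the range of one of these maps. So each homeomorphism type arises from at most $\cont$ Bernstein sets, and there are $2^\cont$ types.
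\end{proof}

\end{document}
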